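\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ok}{{\bf k}}
\newcommand{\oh}{{\bf h}}
\newcommand{\oa}{{\bf a}}
\newcommand{\ob}{{\bf b}}
\newcommand{\oc}{{\bf c}}
\newcommand{\ii}{{\bf i}}
\newcommand{\Vb}{{\bf V}}
\newcommand{\Fm}{\mathscr{F}}
\newcommand{\Rm}{\mathscr{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cR}{\check R}
\newcommand{\cG}{\check G}
\newcommand{\cL}{\check L}
\newcommand{\cJ}{\check J}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[$G_2$ reflection equation for symmetric tensors]
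{The quantized $G_2$ reflection equation:\\
classification and solutions for symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the nondegenerate solutions $J$ to Kuniba's quantized $G_2$
reflection equation come exactly from $U_q(G_2)$ modules with a braid group
action. A $q$-oscillator representation involving a cube root of unity then
gives a solution in which the 3D $R$ replaces the six-vertex $L$. It is
essentially the only one that conserves weight. As a consequence we obtain
invertible matrix product solutions to the $G_2$ reflection equation for any
mixture of bosonic and fermionic layers. Their companion $R$ matrices include
those for all the symmetric tensor representations of
$U_{q^3}(A^{(1)}_{n-1})$.
\end{abstract}

\maketitle

\section{Introduction}

The $G_2$ reflection equation
\begin{equation}\label{re}
\begin{split}
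&\cR(x)\cG(xy)\cR(x^2y^3)\cG(xy^2)\cR(xy^3)\cG(y)\\
&\qquad=\cG(y)\cR(xy^3)\cG(xy^2)\cR(x^2y^3)\cG(xy)\cR(x)
\end{split}
\end{equation}
is Cherednik's factorization condition \cite{Ch} for the root system $G_2$.
Both sides act on a three particle space $\Vb\otimes\Vb\otimes\Vb$. The
operator $\cR$ exchanges the last two particles and obeys the Yang-Baxter
equation. The operator $\cG$ exchanges the first two while the third is
reflected. Setting $\cR=P_{23}R$ and $\cG=P_{12}G$, with $P$ the transposition,
gives the form of the equation used in \cite{K}.

Kuniba \cite{K} (see also \cite{K2}) solved (\ref{re}) for
$\Vb=(\C^2)^{\otimes n}$ by a three dimensional method. He introduced the
quantized $G_2$ reflection equation
\begin{equation}\label{qre0}
(\cL\cJ\cL\cJ\cL\cJ)\,\Fm=\Fm\,(\cJ\cL\cJ\cL\cJ\cL)
\end{equation}
for matrices with $q$-boson entries. Taking for $\cL$ the six-vertex matrix of
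\cite{BS}, which we call \emph{fermionic}, he found a $\cJ$ for which the
unique normalized solution $\Fm$ is the intertwiner of the quantized coordinate
ring $A_q(G_2)$ \cite[Th.~4.1]{K}. A trace over $n$ layers then solves
(\ref{re}), and $R$ is the $R$ matrix for the antisymmetric tensor
representations of type $A^{(1)}_{n-1}$.

For the Yang-Baxter equation the method reaches further. Each layer may carry
either the fermionic $L$ or the \emph{bosonic} 3D $R$, and one obtains the
symmetric tensor representations and their super analogues \cite{BS,KOS}. For
the ordinary reflection equation, symmetric tensors were treated in
\cite{KOYo}, where the reflection turns a representation into its dual. To our
knowledge there was no such extension for $G_2$, and it was not known how far
(\ref{qre0}) determines $\cJ$.

This paper answers both questions. Call $\cJ$ \emph{nondegenerate} if its
vacuum component is invertible. Our results are the following.
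\begin{enumerate}
\item Let $\cL$ be built from a $U_{q^3}(sl_2)$ module. A nondegenerate $\cJ$
solves (\ref{qre0}) if and only if, up to a twist of order three, it is built
from an extension to a $U_q(G_2)$ module with braid group action (Theorem
\ref{th:gen}). No other assumption is made on $\cJ$. In the fermionic case
there is a one parameter family up to gauge and scale, and the $\cJ$ of
\cite{K} is its degenerate member (Corollary \ref{co:fer}).
\item The theorem of \cite{K} has a bosonic counterpart (Theorem
\ref{th:bos}). Here a particle carries a Fock space $V^+$ before the reflection
and a conjugate space $V^-$ after it. We construct $\cJ$, prove that it is
essentially unique, and determine exactly on which products
$V^\pm\otimes V^\pm\otimes V^\pm$ it exists.
\item Each of the $2^n$ mixtures of bosonic and fermionic layers gives
invertible trigonometric solutions
\[
\cR(z)=\Tr(z^{\oh}\cL\cdots\cL),\qquad \cG(z)=\Tr(z^{\oh}\cJ\cdots\cJ)
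\]
to (\ref{re}), whose dependence on $z$ has a closed form (Theorem
\ref{th:mp}). Every $R$ matrix obtained by the trace reduction in \cite{KOS}
occurs. The trace solution of \cite{K} is the purely fermionic, degenerate case.
\end{enumerate}

Several ingredients are due to others. The relation between $q$-boson
representations and the quantum Weyl group goes back to \cite{KR,LS}. That
$\Fm$ is the transition matrix between two PBW bases was discovered in
\cite{KOY}. The highest weights with a cube root of unity that we need occur in
the quantization of $G_2/SL_3$ \cite{BMO}; see also \cite{FL}. Series like the
one in Lemma \ref{le:B} define the dynamical Weyl group on integrable modules
\cite{EV}, which is related to the fermionic $R$ matrix by Howe duality
\cite{DF}. Our bosonic modules are not integrable.

Section \ref{sec:q} sets up the quantized equation. Section \ref{sec:U} gives
its general solution. Section \ref{sec:bos} constructs the bosonic $\cL$ and
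$\cJ$. Section \ref{sec:red} performs the reduction to (\ref{re}), and Section
\ref{sec:end} collects the results. Appendix \ref{app} proves the uniqueness and
nonexistence parts of Theorem \ref{th:bos}.

All spaces are over $\C(q^{1/2})$, although we write $\C^2$ for the two
dimensional one. We put
\[
Q=q^3,\qquad \{t\}=t-t^{-1},\qquad [m]_q=\frac{\{q^m\}}{\{q\}},\qquad
(z;q)_m=\prod_{k=0}^{m-1}(1-zq^k).
\]

\section{Quantized $G_2$ reflection equation}\label{sec:q}

\subsection{$q$-bosons}
The Fock space $F_q$ has a basis $|m\rangle$, $m\ge0$, on which
\[
\oa^+|m\rangle=|m+1\rangle,\quad \oa^-|m\rangle=(1-q^{2m})|m-1\rangle,\quad
\oh|m\rangle=m|m\rangle,\quad \ok=q^{\oh+1/2}.
\]
It is convenient to use instead
\[
\ob^+=\frac{\ok^{-1}\oa^+}{1-q^{-2}},\qquad
\ob^-=-\frac{\ok^{-1}\oa^-}{\{q\}},\qquad
\gamma_m=\frac{q(1-q^{-2m})}{\{q\}^2}.
\]
They satisfy $\ob^+\ob^-=\gamma_{\oh}$ and $\ob^-\ob^+=\gamma_{\oh+1}$, hence
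\begin{equation}\label{bb}
\ob^-\ob^+=q^{-2}\ob^+\ob^-+\gamma_1,\qquad \gamma_1=1/\{q\}.
\end{equation}
A \emph{$q$-boson valued matrix} $X$ on a vector space $M$ is an arbitrary
array of components
\[
X[a,b]=\langle0|(\ob^-)^aX(\ob^+)^b|0\rangle\in\mathrm{End}\,M\qquad(a,b\ge0).
\]
We call $X$ \emph{nondegenerate} if its vacuum component $X[0,0]$ is invertible.

\subsection{$q$-boson valued matrices from $U_q(sl_2)$ modules}
Let $e,f,K^{\pm1}$ generate $U_q(sl_2)$, with $Ke=q^2eK$, $Kf=q^{-2}fK$,
$[e,f]=\{K\}/\{q\}$ and
\[
\Delta e=e\otimes K^{-1}+1\otimes e,\qquad
\Delta f=f\otimes1+K\otimes f,\qquad \Delta K=K\otimes K.
\]
On a module $M$ consider the relations
\begin{equation}\label{rec}
X\ob^+=(e+K^{-1}\ob^+)X,\qquad \ob^-X=fX+KX\ob^-.
\end{equation}
In components they read
\begin{equation}\label{rec2}
\begin{split}
X[a,b+1]&=eX[a,b]+\gamma_aK^{-1}X[a-1,b],\\
X[a+1,b]&=fX[a,b]+\gamma_bKX[a,b-1].
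\end{split}
\end{equation}

\begin{lemma}\label{le:D}
There is a unique solution $D$ of (\ref{rec}) with components in $U_q(sl_2)$
and $D[0,0]=1$. On a module, the only solution with vacuum component $\tau$ is
$X=D\tau$.
\end{lemma}

\begin{proof}
Uniqueness is clear from (\ref{rec2}). The operators
$\tilde\ob^+=e+K^{-1}\ob^+$ and $\tilde\ob^-=K^{-1}(\ob^--f)$ satisfy
(\ref{bb}), because
$\tilde\ob^-\tilde\ob^+-q^{-2}\tilde\ob^+\tilde\ob^-
=\gamma_1K^{-2}+K^{-1}[e,f]$.
Put $D[a,0]=f^a$, so that $\tilde\ob^-D|0\rangle=0$, and put
$D(\ob^+)^b|0\rangle=(\tilde\ob^+)^bD|0\rangle$. Then
$D\ob^\pm=\tilde\ob^\pm D$, which is (\ref{rec}).
\end{proof}

If $X$ and $X'$ solve (\ref{rec}) on $M$ and $M'$, their product $XX'$ along
the Fock space solves (\ref{rec}) on $M\otimes M'$, provided the sums involved
are finite.

On a finite dimensional module of type 1 the \emph{standard} choice is
$\tau=K^{1/2}T''_{1}$, where $T''_1$ is Lusztig's operator \cite[Ch.~5]{Lu}.
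It sends $f^{(a)}v$ to $(-1)^{l-a}q^{a(l-a)+l/2}f^{(l-a)}v$ for a highest
weight vector $v$ of weight $l$, where $f^{(a)}=f^a/[a]_q!$. The coproduct
formula of \cite{KR,LS} reads
\[
\tau_{M\otimes M'}=\sum_{a\ge0}\frac{e^a\otimes f^a}{\gamma_1\cdots\gamma_a}\,
(\tau_M\otimes\tau_{M'}).
\]
(This is \cite[Prop.~5.3.4]{Lu}, after conjugating the coproduct there by
$q^{-H\otimes H/2}$, where $K=q^H$.) The right hand side is the vacuum
component of $XX'$. So by Lemma \ref{le:D}, \emph{the standard matrix $D\tau$
of a tensor product is the product of the standard matrices}. For the module
with basis $v,fv$, and for the submodule of its square with basis
$v\otimes v$, $q^{-1}f(v\otimes v)$, $fv\otimes fv$, the standard matrices are
\begin{equation}\label{small}
\begin{pmatrix}\oa^-&\ok\\-\ok&\oa^+\end{pmatrix},\qquad
\begin{pmatrix}(\oa^-)^2&[2]_q\ok\,\oa^-&\ok^2\\
-\oa^-\ok&1-[2]_q\ok^2&\ok\,\oa^+\\
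\ok^2&-[2]_q\oa^+\ok&(\oa^+)^2\end{pmatrix}.
\end{equation}
The first is checked directly against (\ref{rec}), and the second follows by
multiplication.

\subsection{The equation}
We use the labels $\ell$ and $s$ for long and short, with $q_\ell=Q$ and
$q_s=q$. Let $X_i$ be a $q_i$-boson valued matrix on $M$. The quantized $G_2$
reflection equation is
\begin{equation}\label{qre}
X_\ell^{(1)}X_s^{(2)}X_\ell^{(3)}X_s^{(4)}X_\ell^{(5)}X_s^{(6)}\,\Fm
=\Fm\,X_s^{(6)}X_\ell^{(5)}X_s^{(4)}X_\ell^{(3)}X_s^{(2)}X_\ell^{(1)}.
\end{equation}
The superscripts refer to the factors of $(F_Q\otimes F_q)^{\otimes3}$. Here
$\Fm$ is the intertwiner of $A_q(G_2)$ modules from \cite{KOY}, in the
convention of \cite[Sec.~4]{K}. It is invertible, fixes the vacuum, and
commutes with
\begin{equation}\label{Xi}
\Xi=x^{\oh_1}(xy)^{\oh_2}(x^2y^3)^{\oh_3}(xy^2)^{\oh_4}(xy^3)^{\oh_5}y^{\oh_6}.
\end{equation}
The eigenspaces of $\Xi$ are finite dimensional, so every component of
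(\ref{qre}) is a finite sum. The equation of \cite{K} is the case
$M=(\C^2)^{\otimes3}$, $X_\ell=\cL=P_{23}L_{23}$, $X_s=\cJ=P_{12}J$.

\section{$U_q(G_2)$ and the general solution}\label{sec:U}

\subsection{Equivariant modules}
Let $U=U_q(G_2)$ have the generators $e_i,f_i,K_i^{\pm1}$ $(i=\ell,s)$, with
$K_ie_j=q^{(\alpha_i,\alpha_j)}e_jK_i$ and
$(\alpha_s,\alpha_s)=2$, $(\alpha_\ell,\alpha_\ell)=6$,
$(\alpha_\ell,\alpha_s)=-3$. The $e_i$ generate $U^+$ and the $f_i$ generate
$U^-$. Let $D_i$ be the array of Lemma \ref{le:D} for $(e_i,f_i,K_i)$ and
$q_i$. Let $T_i$ be Lusztig's automorphism $T''_{i,1}$ followed by conjugation
with $K_i^{1/2}$. Explicitly,
\begin{align*}
&T_i(e_i)=-q_i^{-1}f_iK_i,\qquad T_i(f_i)=-q_i^{-1}e_iK_i^{-1},\qquad
T_i(K_i)=K_i^{-1},\qquad T_i(K_j)=K_jK_i^r,\\
&T_i(e_j)=\sum_{k=0}^r(-1)^kq_i^{r/2-k}e_i^{(r-k)}e_je_i^{(k)},\qquad
T_i(f_j)=\sum_{k=0}^r(-1)^kq_i^{k-r/2}f_i^{(k)}f_jf_i^{(r-k)},
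\end{align*}
where $j\ne i$, and $r=1$ for $i=\ell$, $r=3$ for $i=s$.

An \emph{equivariant module} is a $U$ module with invertible operators
$\tau_\ell,\tau_s$ such that
\[
\tau_iu\tau_i^{-1}=T_i(u)\quad(u\in U),\qquad
(\tau_\ell\tau_s)^3=(\tau_s\tau_\ell)^3.
\]
The standard $\tau_i$ on a finite dimensional module of type 1 satisfy the
first condition \cite[Ch.~8]{Ja}.

The fermionic solution of \cite{K} depends on parameters with
$u_1u_2+u_3u_4=[2]_q$. Write $v_{abc}=v_a\otimes v_b\otimes v_c$ for
$a,b,c\in\{0,1\}$. Then $(\C^2)^{\otimes3}=N\oplus N_0$, where $N_0$ is spanned
by $u_3v_{100}-u_2v_{011}$ and $N$ has the basis
\[
v_{111},\quad v_{110},\quad v_{101},\quad u_1v_{100}+u_4v_{011},\quad
v_{010},\quad v_{001},\quad v_{000}.
\]
The tables in \cite[Sec.~3]{K} show that $\cL=1$ and $\cJ=0$ on $N_0$. On $N$,
the matrices $\cL$ and $\cJ$ are block diagonal with blocks of sizes
$1,2,1,2,1$ and $2,3,2$. The blocks are $1$ or those in (\ref{small}), with
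parameter $Q$ and $q$ respectively. Thus they are the standard matrices of the
seven dimensional $U$ module, and \cite[Th.~4.1]{K} says that (\ref{qre}) holds
for this module.

Multiplying along the Fock spaces, we get (\ref{qre}) for the standard matrices
of $N^{\otimes n}$. Passing to summands, we get it for every finite dimensional
module of type 1. Its vacuum component is the braid relation. We shall use that
these modules separate the elements of $U$ \cite[Ch.~5]{Ja}.

\subsection{The equation in the PBW bases}\label{ss:pbw}
Let $\ii=(i_1,\dots,i_6)$ be one of the two alternating words in $\ell,s$. Its
$k$th root vectors are $T_{i_1}\cdots T_{i_{k-1}}(e_{i_k})$ and
$T_{i_1}\cdots T_{i_{k-1}}(f_{i_k})$. For $a,b\in\Z_{\ge0}^6$ let $e_\ii^b$ and
$f_\ii^a$ be the monomials in them, ordered by increasing $k$. These are PBW
bases of $U^+$ and $U^-$.

For any nondegenerate $X_\ell,X_s$ put $\tau_i=X_i[0,0]$ and
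$d_i(a,b)=X_i[a,b]\tau_i^{-1}$. Define a bilinear map
$\Psi_\ii:U^-\times U^+\to\mathrm{End}\,M$ by
\[
\Psi_\ii(f_\ii^a,e_\ii^b)=\prod_{k=1}^6
\mathrm{Ad}(\tau_{i_1}\cdots\tau_{i_{k-1}})\bigl(d_{i_k}(a_k,b_k)\bigr).
\]
Then $\prod_kX_{i_k}[a_k,b_k]=
\Psi_\ii(f^a_\ii,e^b_\ii)\,\tau_{i_1}\cdots\tau_{i_6}$.

\begin{lemma}\label{le:psi}
Equation (\ref{qre}) holds if and only if
$(\tau_\ell\tau_s)^3=(\tau_s\tau_\ell)^3$ and $\Psi_\ii$ is independent of $\ii$.
\end{lemma}

\begin{proof}
On each side of (\ref{qre}), identify the ket with exponents $b$ with
$e_\ii^b$ and the bra with exponents $a$ with $f_\ii^a$, where $\ii$ is the word
of that side. For the standard matrices of a finite dimensional module,
$\Psi_\ii(1,u)=u$ and $\Psi_\ii(v,1)=v$. Since (\ref{qre}) holds for all these
modules, $\Fm$ becomes the identity of $U^+$ on kets and of $U^-$ on bras. (This
recovers the $G_2$ case of the main theorem of \cite{KOY}.) The lemma follows.
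\end{proof}

Define $\partial_i$ on $U^+$ by $\partial_i1=0$ and
\[
\partial_i(e_ju)=q^{-(\alpha_i,\alpha_j)}e_j\,\partial_iu+\delta_{ij}\,u/\{q_i\},
\]
and on $U^-$ by the same rule with $f_j$. Let $*$ reverse the words in the
generators. The PBW monomials with first exponent zero, for the word beginning
with $i$, span $\ker\partial_i$. Those with last exponent zero, for the word
ending with $i$, span $(\ker\partial_i)^*$. See \cite[Chs.~38, 40]{Lu}. Hence for
a solution of (\ref{qre}) the common map $\Psi$ satisfies
\begin{align}
\Psi(f_i^av,e_i^bu)&=d_i(a,b)\Psi(v,u)&&(v,u\in\ker\partial_i),\label{A}\\
\Psi(vf_i^a,ue_i^b)&=\Psi(v,u)d_i(a,b)&&(v,u\in(\ker\partial_i)^*),\label{B}\\
\Psi(T_iv,T_iu)&=\tau_i\Psi(v,u)\tau_i^{-1}&&(v,u\in(\ker\partial_i)^*).\label{C}
\end{align}

\subsection{Classification of the nondegenerate solutions}

\begin{theorem}\label{th:gen}
Let $e_\ell,f_\ell,K_\ell$ define a $U_Q(sl_2)$ action on $M$, with $K_\ell$
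diagonalizable with eigenvalues in $Q^\Z$. Let $\tau_\ell$ be invertible and
$X_\ell=D_\ell\tau_\ell$. A nondegenerate $X_s$ with vacuum component $\tau_s$
solves (\ref{qre}) if and only if the action extends to $U$ in such a way that
$(M,\tau_\ell,\tau_s)$ is equivariant and
\[
X_s=Z^{\oh}D_s\tau_s,
\]
where $Z$ is a module endomorphism with $Z^3=1$, $\tau_\ell Z=Z\tau_\ell$ and
$\tau_sZ=Z^{-1}\tau_s$.
\end{theorem}

\begin{proof}
For $\beta$ in the root lattice let $\beta_s$ be its coefficient of $\alpha_s$.
The conditions on $Z$ imply
\begin{equation}\label{Z}
\tau_iZ^{\beta_s}\tau_i^{-1}=Z^{(s_i\beta)_s},
\end{equation}
where $s_i$ is the simple reflection. Also $Z^{\beta_s}=1$ for a long root $\beta$.

\emph{Sufficiency.} Define $U$ valued maps $\Psi^U_\ii$ like $\Psi_\ii$, with
$T_i$ for $\mathrm{Ad}\,\tau_i$ and $D_i[a,b]$ for $d_i(a,b)$. By Lemma
\ref{le:psi} they agree on all finite dimensional modules of type 1, so they are
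one map $\Psi^U$. For $v$ of weight $-\beta$, (\ref{Z}) gives
$\Psi_\ii(v,u)=Z^{\beta_s}\Psi^U(v,u)$ on $M$ for both words. Apply Lemma
\ref{le:psi} again.

\emph{Necessity.} Write $d=d_s$, and define operators $e,f,K^\pm$ on $M$ by
\begin{equation}\label{efK}
e=d(0,1),\quad f=d(1,0),\quad d(1,1)=fe+\gamma_1K^+=ef+\gamma_1K^-.
\end{equation}
From (\ref{A}) and (\ref{rec2}) for $i=\ell$ we have, for all $v$ and $u$,
\begin{equation}\label{Lr}
\begin{split}
\Psi(v,e_\ell u)&=e_\ell\Psi(v,u)+K_\ell^{-1}\Psi(\partial_\ell v,u),\\
\Psi(f_\ell v,u)&=f_\ell\Psi(v,u)+K_\ell\Psi(v,\partial_\ell u).
\end{split}
\end{equation}
The rules (\ref{A}), (\ref{B}) and (\ref{Lr}) are preserved by interchanging the
two arguments of $\Psi$ together with $e\leftrightarrow f$,
$K_\ell\leftrightarrow K_\ell^{-1}$ and $K^+\leftrightarrow K^-$. We refer to
this as the symmetry.

\emph{Step 1: commutation with the long generators.} Computing
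$\Psi(f_s^a,e_\ell)$ by (\ref{A}) for both $i$ shows that $d(a,0)$ commutes with
$e_\ell$. In particular $[f,e_\ell]=0$, and by the symmetry $[e,f_\ell]=0$.
Computing $\Psi(f_\ell,e_se_\ell)$ by (\ref{A}) and by (\ref{Lr}) gives
$eK_\ell=QK_\ell e$, and by the symmetry $K_\ell f=QfK_\ell$. Put
\[
p=e_se_\ell-Q^{-1}e_\ell e_s,\qquad\text{so that}\qquad
\partial_sp=0,\quad\partial_\ell p=e_s.
\]
We have $\Psi(f_s^a,e_se_\ell)=d(a,1)e_\ell$ and
$\Psi(f_s^a,e_\ell e_s)=e_\ell d(a,1)$. Applying (\ref{A}) to $\Psi(f_s,p)$ and
(\ref{B}) to $\Psi(f_s^a,p^*)$ therefore gives $e_\ell K^+=QK^+e_\ell$ and
\begin{equation}\label{st1}
e_\ell\bigl(d(a,1)-ed(a,0)\bigr)=Q^{-1}\bigl(d(a,1)-ed(a,0)\bigr)e_\ell.
\end{equation}
With $a=1$ and the symmetry we get $K^\pm e_\ell=Q^{\mp1}e_\ell K^\pm$ and
$K^\pm f_\ell=Q^{\pm1}f_\ell K^\pm$. So $K^\pm$ commute with $\{K_\ell\}$, and
hence with $K_\ell$, since $t\mapsto\{t\}$ is injective on $Q^\Z$.

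\emph{Step 2: the recursion for $X_s$.} Put
\[
\psi(v,u)=\Psi(v,e_su)-e\Psi(v,u)-K^-\Psi(\partial_sv,u),\qquad
\rho(a,b)=\psi(f_s^a,e_s^b).
\]
By (\ref{A}), $\psi(f_s^av,e_s^bu)=\rho(a,b)\Psi(v,u)$ for
$v,u\in\ker\partial_s$. By (\ref{Lr}) and Step 1,
$\psi(f_\ell v,u)=f_\ell\psi(v,u)+QK_\ell\psi(v,\partial_\ell u)$ for all $v,u$.
We prove $\rho(a,\cdot)=0$ by induction on $a$. The element
$f_\ell f_s^a-Q^af_s^af_\ell$ is killed by $\partial_s^a$, so it lies in
$\sum_{a'<a}f_s^{a'}\ker\partial_s$. Evaluating $\psi(f_\ell f_s^a,e_s^bu)$ in
two ways, we obtain for $u\in\ker\partial_s$
\begin{equation}\label{st2}
Q^a\rho(a,b)\Psi(f_\ell,u)=f_\ell\rho(a,b)\Psi(1,u)
+Q^{b+1}K_\ell\psi(f_s^a,e_s^b\partial_\ell u).
\end{equation}
Let $\rho=\rho(a,0)$. The choices $u=1$ and $u=e_\ell$ give
$f_\ell\rho=Q^a\rho f_\ell$ and $\rho K_\ell=Q^{1-a}K_\ell\rho$. Step 1 and
(\ref{st1}) give $e_\ell\rho=Q^{-1}\rho e_\ell$. Hence
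\[
(K_\ell-K_\ell^{-1})\rho=Q^{a-1}\rho(K_\ell-K_\ell^{-1})
=(K_\ell-Q^{2a-2}K_\ell^{-1})\rho.
\]
Thus $\rho(a,0)=0$ if $a\ne1$, while $\rho(1,0)=0$ by (\ref{efK}). Finally
(\ref{st2}) with $u=p$ shows that $\rho(a,b)=0$ implies $\rho(a,b+1)=0$. So
$\psi=0$, and with the symmetry,
\begin{equation}\label{Sr}
\begin{split}
\Psi(v,e_su)&=e\Psi(v,u)+K^-\Psi(\partial_sv,u),\\
\Psi(f_sv,u)&=f\Psi(v,u)+K^+\Psi(v,\partial_su).
\end{split}
\end{equation}

\emph{Step 3: the remaining relations.} By (\ref{Lr}) and (\ref{Sr}),
$\Psi(1,\cdot)$ and $\Psi(\cdot,1)$ are algebra homomorphisms. This gives the
Serre relations. By (\ref{efK}), $[e,f]=\gamma_1(K^+-K^-)$. The two lines of
(\ref{Sr}) give
\[
d(2,1)=ef^2+\gamma_2K^-f=fd(1,1)+\gamma_1K^+f,
\]
whence $K^-f=q^2fK^-$.

Next let $\delta=K^+f-q^{-2}fK^+$ and $\theta(v)=\Psi(v,e_s)-\Psi(v,1)e$. Then
$\theta(1)=0$, $\theta(f_s)=\gamma_1K^+$,
$\theta(f_s^2)=\gamma_1\delta+\gamma_2fK^+$ and
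$\theta(f_s^2f_\ell)=\theta(f_s^2)f_\ell$. By (\ref{B}),
$\theta(vf_s^a)=\Psi(v,1)\theta(f_s^a)$ for $v\in(\ker\partial_s)^*$. Apply
$\theta$ to
\[
f_\ell f_s^2-Q^{-2}f_s^2f_\ell-(1+q^{-2})(f_\ell f_s-Q^{-1}f_sf_\ell)f_s
\in(\ker\partial_s)^*.
\]
The result is $f_\ell\delta=Q^{-2}\delta f_\ell$. By Step 1,
$e_\ell\delta=Q\delta e_\ell$ and $K_\ell\delta=Q\delta K_\ell$. As before,
$(K_\ell-K_\ell^{-1})\delta=(Q^{-2}K_\ell-K_\ell^{-1})\delta$, so $\delta=0$.

The symmetry now gives $K^\pm e=q^{\pm2}eK^\pm$. Thus $K^+$ commutes with
$[e,f]$ and hence with $K^-$. So $Y=K^+K^-$ commutes with $e,f,K^\pm$ and the
long generators.

\emph{Step 4: equivariance.} For $\beta=a\alpha_\ell+b\alpha_s$ with $a,b\ge0$
put $K_\beta^\pm=K_\ell^{\pm a}(K^\pm)^b$. Iterating the first lines of
(\ref{Lr}) and (\ref{Sr}) and moving the $K$'s to the right, we can write
$\Psi(v,u)=\sum\Psi(1,u')\Psi(v',1)K^-_\beta$. The tensor
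$\sum u'\otimes v'\otimes\beta$ depends only on $(v,u)$. The same calculation
applies to $\Psi^U$, so by the triangular decomposition the tensor can be read
off from $\Psi^U(v,u)$. For the $k$th root vectors $e_\beta,f_\beta$ of a word,
$\Psi^U(f_\beta,e_\beta)=e_\beta f_\beta+K_\beta^{-1}/\{q_{i_k}\}$, where
$K_\beta=K_\ell^aK_s^b$. Treating the second lines in the same way, we get
\[
\Psi(f_\beta,e_\beta)
=\Psi(1,e_\beta)\Psi(f_\beta,1)+\frac{K^-_\beta}{\{q_{i_k}\}}
=\Psi(f_\beta,1)\Psi(1,e_\beta)+\frac{K^+_\beta}{\{q_{i_k}\}}.
\]
Now (\ref{C}) yields $\tau_iK_\beta^\pm\tau_i^{-1}=K^\pm_{s_i\beta}$ for every
positive root $\beta\ne\alpha_i$. Multiply the two signs and take
$(i,\beta)=(s,\alpha_\ell)$, $(\ell,\alpha_s)$, $(s,\alpha_\ell+\alpha_s)$. This
gives $Y^3=1$, $\tau_\ell Y=Y\tau_\ell$ and $\tau_sY=Y^2\tau_s$.

Hence $e_s=e$, $f_s=Yf$, $K_s^{\pm1}=YK^\pm$ extend the action to $U$, and
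$Z=Y^{-1}$ has the stated properties. By (\ref{Sr}) the array $Y^ad(a,b)$
satisfies (\ref{rec2}), so $X_s=Z^{\oh}D_s\tau_s$. By (\ref{C}) and (\ref{Z}),
$\tau_iu\tau_i^{-1}=T_i(u)$ holds for $u=e_\beta,f_\beta,K_\beta^{\pm1}$, where
$\beta$ runs over the first two roots of the word beginning with $j\ne i$.
These elements generate $T_j(U)=U$.
\end{proof}

Regard $N_0$ as a trivial $U$ module, and let $\Pi$ be the projection onto
$N_0$ along $N$.

\begin{corollary}\label{co:fer}
For the fermionic $\cL$, the matrix $\cJ_c=\cJ+c\,\Pi$ solves (\ref{qre}) for
every scalar $c$. The nondegenerate solutions are exactly $c'g\cJ_cg^{-1}$, where
$cc'\ne0$ and $g\in GL((\C^2)^{\otimes3})$ commutes with $\cL$.
\end{corollary}

\begin{proof}
On $N$ the equation holds by \cite{K}, and on $N_0$ it is trivial. Conversely,
a nondegenerate solution makes $(\C^2)^{\otimes3}$ a nontrivial $U$ module. It is
of type 1 because $K_s^3=K_\ell^{-1}\tau_sK_\ell\tau_s^{-1}$, so it is
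isomorphic to $N\oplus N_0$. An isomorphism $g$ commutes with the long
generators and therefore with $\cL$. By Schur's lemma, on each summand $\tau_s$
is a multiple of the standard operator and $Z$ is a scalar. Then $Z=Z^{-1}$ and
$Z^3=1$ force $Z=1$.
\end{proof}

\section{Bosonic $L$ and $J$}\label{sec:bos}

\subsection{The bosonic $L$ matrix}\label{ss:L}
Let $V^+$ and $V^-$ have the bases $v_m$ with $m\ge0$ and $m<0$, and let
$V=V^+\oplus V^-$. Define
\[
\oc^-v_m=[m]_Qv_{m-1},\qquad \oc^+v_m=v_{m+1}\ \ (m\ne-1),\qquad\oc^+v_{-1}=0.
\]
For $\sigma\in\{+,-\}^3$ the \emph{sector} $M_\sigma$ is
$V^{\sigma_1}\otimes V^{\sigma_2}\otimes V^{\sigma_3}$, with the basis
$v_m=v_{m_1,m_2,m_3}$. Its \emph{corner} is the basis vector with all
$m_k\in\{0,-1\}$. On the last two factors put
\begin{align}
&e_\ell=\oc_2^+\oc_3^-,\qquad f_\ell=\oc_2^-\oc_3^+,\qquad K_\ell=Q^{m_2-m_3},
\label{long}\\
&\tau_\ell(v_a\otimes v_b)=\nu\,(-1)^aQ^{ab+(a+b)/2}\,v_b\otimes v_a.\nonumber
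\end{align}
The factor $\nu$ is constant on each $V^\pm\otimes V^\pm$, and is chosen to
make the coefficient $1$ when $a,b\in\{0,-1\}$. The \emph{bosonic} $L$ matrix is
$\cL=D_\ell\tau_\ell$.

Conjugation by $\tau_\ell$ sends $\oc_3^+,\oc_2^-,\oc_3^-,\oc_2^+$ respectively to
\[
\oc_2^+Q^{m_3+1/2},\quad-\oc_3^-Q^{-m_2-1/2},\quad
\oc_2^-Q^{-m_3-1/2},\quad-\oc_3^+Q^{m_2+1/2}.
\]
So $\tau_\ell$ implements $T_\ell$ on $e_\ell,f_\ell,K_\ell$. Since
$[m+1]_Q-Q^{\mp1}[m]_Q=Q^{\pm m}$, we also have
\begin{equation}\label{conj}
\tau_\ell\xi\tau_\ell^{-1}=\begin{cases}
Q^{1/2}e_\ell\xi-Q^{-1/2}\xi e_\ell&(\xi=\oc_3^+,\oc_2^-),\\
Q^{-1/2}\xi f_\ell-Q^{1/2}f_\ell\xi&(\xi=\oc_3^-,\oc_2^+).\end{cases}
\end{equation}

On $V^+\otimes V^+$ the matrix $\cL$ is the 3D $R$ in a different gauge. Indeed
the 3D $R$, denoted by $\Rm\in\mathrm{End}(F_Q^{\otimes3})$, satisfies
\[
\Rm\,\ok_2\oa_3^\pm=(\ok_1\oa_3^\pm+\oa_1^\mp\oa_2^\pm\ok_3)\Rm,\qquad
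[\Rm,\ok_2\ok_3]=0,
\]
and its vacuum component in the third space multiplies
$|a\rangle\otimes|b\rangle$ by $(-1)^bQ^{b(a+1)}$; see \cite{KO} and
\cite[Sec.~2.1]{KOS}. Thus $P_{12}\Rm$ solves (\ref{rec}) at the parameter $Q$
with
\[
K=\ok_1\ok_2^{-1},\qquad e=\frac{\ok_1^{-1}\oa_1^+\oa_2^-}{1-Q^{-2}},\qquad
f=\frac{\ok_2^{-1}\oa_1^-\oa_2^+}{\{Q\}}.
\]
In the basis
$v_a\otimes v_b=(-Q^{1/2})^aQ^{-(a^2+b^2)/2}|a\rangle\otimes|b\rangle$ these
operators become (\ref{long}) and the vacuum component becomes $\tau_\ell$. So
$P_{12}\Rm=\cL$ by Lemma \ref{le:D}.

On all of $V^{\otimes3}$ the bosonic $\cL$ satisfies the tetrahedron equation
\begin{equation}\label{te}
\cL_{23}^{(1)}\cL_{12}^{(2)}\cL_{23}^{(3)}\,\Rm
=\Rm\,\cL_{12}^{(3)}\cL_{23}^{(2)}\cL_{12}^{(1)},
\end{equation}
with $\Rm$ acting on the three Fock spaces. To see this, place (\ref{long}) and
$\tau_\ell$ on the factors $1,2$ and on the factors $2,3$. This gives the usual
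oscillator action of $U_Q(sl_3)$. By (\ref{conj}) the two $\tau$'s implement
its automorphisms $T_i$. They satisfy the cubic braid relation, since each is a
transposition times a diagonal operator. The sufficiency proof of Theorem
\ref{th:gen} now applies unchanged to $sl_3$. Its starting point is (\ref{te})
for the fermionic $\cL$ \cite{BS}, where $(\C^2)^{\otimes3}$ contains the vector
representation.

\subsection{A $q$-oscillator representation of $U_q(G_2)$}
Let $\omega$ be a primitive cube root of unity. Complete (\ref{long}) by
\begin{equation}\label{short}
\begin{split}
e_sv_m&=\frac{v_{m_1,m_2,m_3+1}+[m_2]_Q\,v_{m_1+1,m_2-1,m_3}}
{\{\omega q^{m_2+m_3+1}\}},\qquad
K_sv_m=\omega^{-1}q^{m_1-m_2+2m_3+1}v_m,\\
f_sv_m&=\frac{\{Q\}}{\{q\}^2}\,
\frac{\{q^{m_1}\}\,v_{m_1-1,m_2+1,m_3}
-\{\omega q^{m_1+m_2+m_3+1}\}[m_3]_Q\,v_{m_1,m_2,m_3-1}}
{\{\omega q^{m_2+m_3+1}\}},
\end{split}
\end{equation}
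where terms that leave the sector of $v_m$ are dropped. The denominators never
vanish.

\begin{proposition}\label{pr:osc}
Formulas (\ref{long}) and (\ref{short}) make each sector a $U$ module. The module
$M_{+++}$ is simple, with lowest weight vector $v_{0,0,0}$.
\end{proposition}

\begin{proof}
Work first on the span of all $v_m$, $m\in\Z^3$, dropping no terms and taking
$\oc^+v_{-1}=v_0$. Each condition $m_k\ge0$ defines an invariant subspace. So the
sectors are subquotients, and it suffices to check the relations on this span.

The relations with $K_i$ are clear. We have $[e_s,f_\ell]=[f_s,e_\ell]=0$,
because $f_\ell$ commutes with $\oc_3^+,\oc_2^-$, the operator $e_\ell$ commutes
with $\oc_3^-,\oc_2^+$, and both preserve $m_1$ and $m_2+m_3$. In $[e_s,f_s]v_m$
the terms shifted by $\pm(1,-1,-1)$ cancel. Because
$\{t\}\{\omega t\}\{\omega^2t\}=\{t^3\}$, the coefficient of $v_m$ is
$1/\{q\}$ times the left hand side of the partial fraction identity
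\[
\sum_{j=1}^4\frac{\prod_{k=1}^4\{y_j/w_k\}}{\prod_{k\ne j}\{y_j/y_k\}}
=\Bigl\{\frac{y_1y_2y_3y_4}{w_1w_2w_3w_4}\Bigr\}.
\]
Here, with $|m|=m_1+m_2+m_3$ and $t=q^{m_1+m_2+1}$,
\[
(y_j)=(\omega q^{|m|+2},\,\omega q^{|m|+1},\,q^{m_1+1},\,q^{m_1}),\qquad
(w_k)=(1,\,t,\,\omega t,\,\omega^2t).
\]
The right hand side is the eigenvalue of $\{K_s\}$, as required.

A vector of $M_{+++}$ killed by $f_\ell$ is a combination of the $v_{m_1,0,m_3}$.
By (\ref{short}) it is also killed by $f_s$ only if it is a multiple of
$v_{0,0,0}$. Further, the image of $e_\ell$ contains all $v_m$ with $m_2>0$.
Modulo these, the image of $e_s$ contains all other $v_m\ne v_{0,0,0}$. So
$v_{0,0,0}$ generates $M_{+++}$ under $e_\ell,e_s$. These two facts show that
$M_{+++}$ is simple.

The relations already checked imply that the Serre elements in the $e_i$
commute with the $f_j$, and vice versa \cite[Ch.~4]{Ja}. The former vanish on
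$M_{+++}$ by the first fact and induction on the degree. The latter vanish by
the second fact. The matrix coefficients of the Serre elements are rational
functions of the $q^{m_k}$, regular on $\Z^3$ and zero on $\Z_{\ge0}^3$. Hence
they vanish identically.
\end{proof}

\subsection{The bosonic $J$ matrix}
Grade $V^{\otimes3}$ by
\[
\mathrm{wt}\,v_m=\sum_{k=1}^3(m_k+\tfrac12)\varepsilon_k,\qquad
\varepsilon_1=\alpha_\ell+2\alpha_s,\quad
\varepsilon_2=\alpha_\ell+\alpha_s,\quad\varepsilon_3=\alpha_s.
\]
The maps $s_\ell m=(m_1,m_3,m_2)$ and $s_sm=(m_2,m_1,-1-m_3)$ induce the simple
reflections on weights. They permute the sectors in two orbits,
\[
{+}{+}{+}\ \overset{s}{\leftrightarrow}\ {+}{+}{-}\
\overset{\ell}{\leftrightarrow}\ {+}{-}{+}\ \overset{s}{\leftrightarrow}\
{-}{+}{-}\ \overset{\ell}{\leftrightarrow}\ {-}{-}{+}\
\overset{s}{\leftrightarrow}\ {-}{-}{-},\qquad\quad
{+}{-}{-}\ \overset{s}{\leftrightarrow}\ {-}{+}{+}.
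\]
We call the first six sectors \emph{admissible}. They are the ones met in
(\ref{re}) when all three particles start in $V^+$. Since
$\varepsilon_1=\varepsilon_2+\varepsilon_3$, they are also the ones for which the
$\sigma_k\varepsilon_k$ lie in an open half plane. So their weight spaces are
finite dimensional, and the corner spans its own weight space. Let $M$ be the sum
of the admissible sectors, with $U$ acting on $M_\sigma$ through the root of
unity $\omega^{\sigma_1\sigma_2\sigma_3}$.

\begin{proposition}\label{pr:tau}
Each admissible sector is simple. There is a unique $\tau_s$ that sends the
corner of $M_\sigma$ to the corner of $M_{s_s\sigma}$ for all admissible
$\sigma$ and makes $(M,\tau_\ell,\tau_s)$ equivariant.
\end{proposition}

\begin{proof}
By (\ref{conj}), $\tau_\ell$ implements $T_\ell$ also on $e_s$ and $f_s$. Our
choice of roots of unity ensures that the eigenvalue of $T_i(K_j)$ on $v_{s_im}$
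equals that of $K_j$ on $v_m$. Let $\sigma=s_{i_1}\cdots s_{i_k}({+}{+}{+})$, and
let $u$ act on $M_\sigma$ as $T_{i_1}\cdots T_{i_k}(u)$. This twisted module has
the same character as $M_{+++}$. So it has a lowest weight vector of the same
weight, hence has $M_{+++}$ as a subquotient, and hence is isomorphic to it.

Applying this to $\sigma$ and to $s_s\sigma$, we obtain an invertible
$\tau_s:M_\sigma\to M_{s_s\sigma}$ that implements $T_s$. It maps the line of the
corner to that of the corner, and the normalization makes it unique. The two
sides of the braid relation implement the same automorphism and agree on the
corners, which generate $M$.
\end{proof}

Thus $\tau_s$ is computed by the rule $\tau_s(uw)=T_s(u)w'$, where $w$ and $w'$
are the two corners. We define the bosonic $J$ matrix by $\cJ_\omega=D_s\tau_s$.
Say that a matrix $X_s$ \emph{conserves weight} if $X_s[a,b]$ maps the part of
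$M_\sigma$ of weight $\mu$ into the part of $M_{s_s\sigma}$ of weight
$s_s\mu+(b-a)\alpha_s$. The matrix $\cJ_\omega$ does so. The space $V^-$ is
needed because the weights of $M_{+++}$ are not stable under $s_s$.

\begin{theorem}\label{th:bos}
Let $X_\ell=\cL$ be the bosonic $L$ matrix.
\begin{enumerate}
\item[(i)] $X_s=\cJ_\omega$ solves (\ref{qre}) on $M$.
\item[(ii)] With these $X_\ell$ and $X_s$, the intertwiner $\Fm$ is the only
operator that fixes the vacuum and satisfies (\ref{qre}).
\item[(iii)] Every nondegenerate weight conserving solution on $M$ has the form
$gZ^{\oh}\cJ_\omega c\,g^{-1}$ for one of the two values of $\omega$. Here $g$
preserves sectors and weights and commutes with $\cL$, the operators $c$ and $Z$
are scalars on each sector, and $Z^3=1$.
\item[(iv)] There is no nondegenerate weight conserving solution on
$M_{+--}\oplus M_{-++}$.
\end{enumerate}
\end{theorem}

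Part (i) follows from Theorem \ref{th:gen} and Proposition \ref{pr:tau}. The other
parts are proved in Appendix \ref{app} and are not used in the next section.

\section{Reduction to the $G_2$ reflection equation}\label{sec:red}

\subsection{Concatenation}
Take $n$ layers, each bosonic or fermionic. A bosonic layer $k$ carries
$V_k^\pm=V^\pm$, the bosonic $\cL$ and $\cJ_{\omega_k}$. A fermionic layer carries
$V_k^\pm=\C^2$, the fermionic $\cL$ and $\cJ_{c_k}$. The parameters may vary with
$k$. We write $\cL_{[k]},\cJ_{[k]}$ for these matrices, and put
\[
\Vb^\pm=V_1^\pm\otimes\cdots\otimes V_n^\pm,\qquad
\Vb^\sigma=\Vb^{\sigma_1}\otimes\Vb^{\sigma_2}\otimes\Vb^{\sigma_3}.
\]
Let $\sigma$ be admissible. Then $\Vb^\sigma$ is a tensor product of $n$ modules
over $U$. Its weights lie in finitely many translates of one strictly convex
cone, and its weight spaces are finite dimensional. In particular, for each $i$,
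at least one of $e_i,f_i$ is locally nilpotent on it.

Consider the products $\cL_{[1]}\cdots\cL_{[n]}$ and $\cJ_{[1]}\cdots\cJ_{[n]}$
along one Fock space. Fix the input and the two outer Fock indices. Distinct
intermediate indices give distinct weights in the individual layers, but the
same total weight. So only finitely many terms are nonzero. By Lemma \ref{le:D}
the products equal $D_i\hat\tau_i$, where $D_i$ acts through the coproduct and
$\hat\tau_i:\Vb^\sigma\to\Vb^{s_i\sigma}$ is the vacuum component.

We have $\hat\tau_i=\Theta\,(\tau_i\otimes\cdots\otimes\tau_i)$, where $\Theta$ is
a sum over the intermediate indices $a_1,\dots,a_{n-1}\ge0$. The corresponding
term raises the total weight of the first $k$ layers by $a_k\alpha_i$, and it is
the identity when all $a_k=0$. So $\Theta$ is unitriangular on each weight space.
Hence $\hat\tau_i$ is invertible if the $\tau_i$ of every layer is.

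\subsection{Evaluation of the trace}

\begin{lemma}\label{le:B}
Let $C=\{q\}^2fe+qK+q^{-1}K^{-1}$, and write formally $C=\zeta+\zeta^{-1}$. The
series $B(z)=\Tr(z^{\oh}D)\in U_q(sl_2)[[z]]$ equals
\begin{equation}\label{Bz}
B(z)=\frac{(q\zeta z;q^2)_\infty(q\zeta^{-1}z;q^2)_\infty}
{(Kz;q^2)_\infty(K^{-1}z;q^2)_\infty}
=\sum_{j\ge0}\frac{(-z)^jq^{j^2}\{q\}^{2j}}{(q^2;q^2)_j\,(Kz;q^2)_{j+1}}\,f^je^j.
\end{equation}
The last expression remains valid after $e\leftrightarrow f$,
$K\leftrightarrow K^{-1}$.
\end{lemma}

\begin{proof}
Write $\langle W\rangle=\Tr(z^{\oh}W)$. By (\ref{rec}) and the cyclicity of the
trace,
\[
(z^{-1}-K^{-1})\langle\ob^+D\rangle=eB(z),\qquad
\langle\gamma_{\oh}D\rangle=f\langle\ob^+D\rangle+zK\langle\gamma_{\oh+1}D\rangle.
\]
Use $\langle q^{-2\oh}D\rangle=B(q^{-2}z)$, eliminate $\langle\ob^+D\rangle$, and
replace $z$ by $q^2z$. The result is
\[
(1-Kz)(1-K^{-1}z)B(z)=(1-qCz+q^2z^2)B(q^2z).
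\]
With $B(0)=1$ this determines $B(z)$ and gives the product, read as a power
series in $z$. The sum follows from the $q$-Gauss summation with upper parameters
$qK\zeta^{\pm1}$ and lower parameter $q^2Kz$, because
\[
\{q\}^{2j}f^je^j=\prod_{k=0}^{j-1}(C-q^{2k+1}K-q^{-2k-1}K^{-1})
=\frac{(qK\zeta;q^2)_j(qK\zeta^{-1};q^2)_j}{(-K)^jq^{j^2}}.
\]
The product is invariant under $e\leftrightarrow f$, $K\leftrightarrow K^{-1}$.
\end{proof}

Let $B_i(z)$ be this series for $(e_i,f_i,K_i)$ and $q_i$.

\subsection{Trace reduction}
Define
\begin{align*}
\cR(z)&=\Tr_{F_Q}\bigl(z^{\oh}\cL_{[1]}\cdots\cL_{[n]}\bigr):\
\Vb^{\sigma_2}\otimes\Vb^{\sigma_3}\to\Vb^{\sigma_3}\otimes\Vb^{\sigma_2},\\
\cG(z)&=\Tr_{F_q}\bigl(z^{\oh}\cJ_{[1]}\cdots\cJ_{[n]}\bigr):\
\Vb^{\sigma_1}\otimes\Vb^{\sigma_2}\otimes\Vb^{\sigma_3}\to
\Vb^{\sigma_2}\otimes\Vb^{\sigma_1}\otimes\Vb^{-\sigma_3}
\end{align*}
for admissible $\sigma$. All four pairs $(\sigma_2,\sigma_3)$ occur.

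\begin{theorem}\label{th:mp}
For every $n$, every choice of bosonic and fermionic layers, and all
$\omega_k,c_k$, the following hold.
\begin{enumerate}
\item[(i)] $\cR(z)=B_\ell(z)\hat\tau_\ell$ and $\cG(z)=B_s(z)\hat\tau_s$. Both are
rational in $z$ on each weight space. $\cR(z)$ is invertible, and so is $\cG(z)$
if all $c_k\ne0$.
\item[(ii)] $\cR(z)$ satisfies the Yang-Baxter equation for all choices of signs.
\item[(iii)] The pair $(\cR,\cG)$ satisfies the $G_2$ reflection equation
(\ref{re}) on every admissible $\Vb^\sigma$, in particular as an identity of maps
$(\Vb^+)^{\otimes3}\to(\Vb^-)^{\otimes3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The formulas in (i) follow by taking the trace of $z^{\oh}D_i\hat\tau_i$. One of
the two series in Lemma \ref{le:B} terminates on each weight space. This gives
rationality, and invertibility follows from $B_i(0)=1$.

For (iii) we follow the trace argument of \cite{BS,K}. Fix input and output basis
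vectors in every layer. Let $A_k$ and $A_k'$ be the resulting matrix elements of
the two sixfold products in (\ref{qre}) for layer $k$. They are operators on
$(F_Q\otimes F_q)^{\otimes3}$, homogeneous for the grading (\ref{Xi}), and
$A_k\Fm=\Fm A_k'$. Therefore
\[
\Tr(\Xi A_1\cdots A_n)=\Tr(\Xi A_1'\cdots A_n')
\]
as power series in $x,y$. Collect the factors that act on the same Fock space.
Each coefficient is a finite sum, so this is legitimate. The two sides become the
matrix elements of the two sides of (\ref{re}). The same argument applied to
(\ref{te}) and $x^{\oh_1}(xy)^{\oh_2}y^{\oh_3}$ proves (ii).
\end{proof}

To have a single space, take $\Vb=\Vb^+\oplus\Vb^-$ and extend $\cG$ by zero on
the two remaining sectors. Then (\ref{re}) holds on all of $\Vb^{\otimes3}$.

Let us identify $\cR(z)$ on $\Vb^+\otimes\Vb^+$. After a rescaling of the basis of
$V^+$, the element $L^{a,b}_{i,j}$ of either kind of layer is $(-Q^{1/2})^{a-j}$
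times that of the 3D $R$ or the 3D $L$ of \cite{KOS} at the parameter $Q$. For
bosons this is Section \ref{ss:L}, and for fermions it is read off from the six
entries. Under the trace these factors combine into a scalar on each block with
fixed particle numbers. So, up to the normalization of the blocks, $R(z)$ is the
trace solution of \cite{KOS}. It is identified there with the quantum $R$ matrix
of a generalized quantum group of type $A$. If all layers are bosonic, it is the
$R$ matrix for the symmetric tensor representations of $U_Q(A^{(1)}_{n-1})$ of
all degrees. If all layers are fermionic, with the same $u_1,\dots,u_4$ and
$c_k=0$, we recover the trace solution of \cite{K}, whose $G$ is not invertible.

\begin{example}
Take one bosonic layer. From $e_s^bv_{0,0,0}=v_{0,0,b}/\prod_{k=1}^b\{\omega q^k\}$
and the formula for $T_s(e_s)$ we find $\tau_sv_{0,0,b}$. On this vector
$\zeta=\omega$ and $K_s=\omega q^{-2b-1}$. Thus (\ref{Bz}) gives
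\[
\cG(z)v_{0,0,b}=\frac{(\omega^{-1}qz;q^2)_b}{(\omega q^{-2b-1}z;q^2)_{b+1}}
\prod_{k=1}^b\frac{-\omega q^{-2k}\{\omega q^k\}\{Q^k\}}{\{q\}^2}\;v_{0,0,-1-b}.
\]
\end{example}

\section{Summary}\label{sec:end}
For nondegenerate $J$, the quantized $G_2$ reflection equation amounts to the
defining relations of $U_q(G_2)$ together with its braid group action (Theorem
\ref{th:gen}). This determines all the nondegenerate fermionic solutions. It also
leads to a bosonic solution, which is essentially unique under weight conservation
and exists exactly on the six admissible sectors (Theorem \ref{th:bos}). The trace
reduction then supplies an invertible $G(z)$ for every mixture of bosonic and
fermionic layers (Theorem \ref{th:mp}).

The operator $\tau_s$ is given by a finite rule, and we do not give a closed
formula for its general matrix element. We have not classified degenerate
solutions. The boundary vector reduction of \cite{K}, and the conjecture on which
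it rests, are not treated here.

\appendix
\section{Proof of Theorem \ref{th:bos} (ii)--(iv)}\label{app}

\subsection{Proof of (ii)}
Let $\XX$ be the sixfold product on the left of (\ref{qre}). It suffices to show
that an operator $Y$ on the Fock spaces that commutes with all the matrix elements
of $\XX$ is a scalar. Identify kets with $U^+$ and bras with $U^-$ as in Lemma
\ref{le:psi}. Let $\ob^\pm_\ell$ be $\ob^\pm$ on the first factor. Let $\ob_s^\pm$
be $\ob^\pm$ on the sixth factor, conjugated by $\Fm$. Then $\ob_i^+$ multiplies
kets by $e_i$ from the left, and $\ob_i^-$ multiplies bras by $f_i$ from the left.
By (\ref{qre}), $\XX$ satisfies (\ref{rec}) with $\ob_i^\pm,e_i,f_i,K_i$ for both
$i$.

For a functional $\varphi$ on $M_{---}$ put $A(\varphi)=\varphi(\XX v_{0,0,0})$.
Let $\varphi_0$ be the coefficient of the corner. Then $\varphi_0f_i=0$,
$\varphi_0K_\ell=\varphi_0$ and $\varphi_0K_s=\lambda\varphi_0$ with
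$\lambda=\omega q^{-1}$. The second relation in (\ref{rec}) shows that
$A(\varphi_0)$ acts by $\lambda^d$ on the kets of degree $d$ in $e_s$. The first
relation then gives
\[
A(\varphi_0e_s)=\{\lambda\}\,\ob_s^+A(\varphi_0),\qquad
A(\varphi_0e_se_\ell)=\{\lambda\}\,
(\ob_s^+\ob_\ell^+-Q^{-1}\ob_\ell^+\ob_s^+)A(\varphi_0).
\]
So $Y$ preserves the degree $d$ and commutes with left multiplication by $e_s$ and
by $p=e_se_\ell-Q^{-1}e_\ell e_s$.

The kets with $d=0$ form the first factor $F_Q$. The block of $\XX$ on them is
$X_\ell^{(1)}\tau_s\tau_\ell\tau_s\tau_\ell\tau_s$. The sector $M_{---}$ contains
a two dimensional module for (\ref{long}), so by (\ref{small}) the matrix elements
of this block include $\oa^\pm$. Hence $Y$ is a scalar on the powers of $e_\ell$.
Since $e_\ell e_s=Q(e_se_\ell-p)$ and $e_\ell p=Q^{-1}pe_\ell$, these powers
generate $U^+$ under left multiplication by $e_s$ and $p$. So $Y$ is a scalar.

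\subsection{Proof of (iii)}
Apply Theorem \ref{th:gen}. By (\ref{efK}) and weight conservation, the resulting
$e_s,f_s,K_s,Z$ preserve the sectors and have weights $\alpha_s,-\alpha_s,0,0$. The
vector $w=v_{0,0,0}$ is killed by $f_\ell,f_s,e_\ell$. Also $K_\ell w=w$ and
$K_\ell K_s^3w=\tau_sK_\ell\tau_s^{-1}w=Qw$. Thus $K_sw=\omega^{-1}qw$ with
$\omega^3=1$.

Suppose that $\omega=1$. Then $f_se_s^bw=-[b]_q^2e_s^{b-1}w$ and
$f_\ell e_\ell e_s^bw=[b]_Qe_s^bw$, so $e_s^bw$ and $e_\ell e_sw$ are nonzero. Put
$y_1=e_se_\ell e_sw$ and $y_2=e_\ell e_s^2w$. They are independent, because
$f_\ell y_1=e_s^2w$, $f_sy_1=0$ and $f_sy_2=-[2]_q^2e_\ell e_sw$. For
$w_b=e_s^{3-b}e_\ell e_s^bw$ we have $f_\ell w_b=[b]_Qe_s^3w$ and
\[
f_sw_1=-[2]_qy_1,\qquad f_sw_2=-[2]_q^2y_1-[2]_qy_2,\qquad f_sw_3=-[3]_q^2y_2.
\]
The $3\times3$ matrix of these coefficients has determinant $12$ at $q=1$. So
$w_1,w_2,w_3$ are independent. But they lie in the span of $v_{1,0,1}$ and
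$v_{0,1,2}$. Hence $\omega\ne1$.

Now the simple quotient of $Uw$ is the module of Proposition \ref{pr:osc}, which
has the same graded dimension as $M_{+++}$. So $M_{+++}$ is isomorphic to it.
Transporting the isomorphism by the $\tau_i$ gives a graded isomorphism $g$ from
the module of Proposition \ref{pr:tau} to the present one. Rescale it to fix all
the corners. An endomorphism of a sector is a scalar, since the corner generates
the sector. So $g$ intertwines the two $\tau_s$ up to a scalar on each sector, and
$Z$ is a scalar on each sector. For $\tau_\ell$ the scalars are $1$, so $g$
commutes with $\cL$.

\subsection{Proof of (iv)}
A solution would make $M_{+--}$ a graded $U$ module. The operators $T_s(e_\ell)$
and $T_s(f_\ell)$ are locally nilpotent on it, because $e_\ell$ and $f_\ell$ are
so on $M_{-++}$. Moreover $K_\ell K_s^3=\tau_sK_\ell\tau_s^{-1}$ acts by
$Q^{m_1+m_3+1}$.

For $j\ge0$ let $w_j=v_{0,-j-1,-1}$, and let $W_j$ be the span of the
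$e_\ell^kw_j$. Since $f_\ell w_j=0$, a Serre relation gives $f_\ell^2f_sw_j=0$. By
its weight, $f_sw_j$ is a combination of the $v_{t,-j-1-t,-2-t}$ with $t\ge0$. The
operator $f_\ell^2$ is injective on the span of those with $t>0$. So
$f_sw_j=\kappa_j\oc_3^-w_j$ for a scalar $\kappa_j$. As $f_s$ and $\oc_3^-$ commute
with $e_\ell$, we get $f_s=\kappa_j\oc_3^-$ on $W_j$. For $v_m\in W_j$ it follows
that
\[
T_s(f_\ell)v_m=\kappa_j\kappa_{j+1}\kappa_{j+2}
\sum_{k=0}^3\frac{(-1)^kq^{k-3/2}[m_3-2+k]_Q}{[k]_q!\,[3-k]_q!}\;
\oc_2^-(\oc_3^-)^2v_m.
\]
By the $q$-binomial theorem the sum is a nonzero multiple of
$Q^{m_3}(1-q^2)(1-q^4)(1-q^6)$. The operator $\oc^-$ is injective on $V^-$. So
local nilpotency forces $\kappa_j=0$ for some $j>0$.

For this $j$ the vector $w_j$ is killed by $f_\ell$ and $f_s$. Hence $e_sw_j$ is
killed by $T_s(f_\ell)$, while $T_s(K_\ell)=K_\ell K_s^3$ acts on it by $Q$. Since
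$T_s(e_\ell)$ is locally nilpotent, this forces $e_sw_j=0$. Then
$K_s^2w_j=w_j$, which contradicts $K_s^3w_j=Q^jw_j$.

\end{document}
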